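\documentclass[a4paper,10pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{\partial}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Area Comparison and Splitting without the Yamabe Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Moraru's splitting theorem for area-minimising hypersurfaces with negative $\sigma$-constant, and of the area comparison theorem behind it. One inequality between the lowest eigenvalues of two linear operators yields both the comparison and the rigidity. No Yamabe metrics are needed, and the Gronwall-type argument is replaced by Taylor's formula. The comparison theorem is obtained under weaker assumptions, as we illustrate by an example.
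\end{abstract}

\section{Introduction}
\noindent
Schoen and Yau \cite{SY} found that the Gauss equation turns the stability of a minimal surface into a relation between its intrinsic curvature and the ambient scalar curvature. Cai and Galloway \cite{CG2} made this quantitative in all dimensions, using the $\sigma$-constant (Definition \ref{sigma} below). If an $n$-manifold $M$ has scalar curvature $S^M\geq S_0$, with $S_0<0$, then every closed, two-sided, stable minimal hypersurface $\Si$ with $\sigma(\Si)<0$ satisfies
\[
  A(\Si)^{\frac{2}{n-1}}\geq \frac{\sigma(\Si)}{S_0},
\]
where $A$ denotes area. This note concerns the borderline case
\begin{equation}\label{sharp}
  S_0\,A(\Si)^{\frac{2}{n-1}}=\sigma(\Si).
\end{equation}
As usual, manifolds are smooth and connected, and hypersurfaces are embedded. We do not need $M$ to be complete. Of an area-minimising hypersurface we use only that no smooth, sufficiently $C^2$-small normal graph over it has less area.

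\begin{thm}[Splitting]\label{split}
  Let $M$ be a Riemannian $n$-manifold, $n\geq3$, with $S^M\geq S_0$ for a constant $S_0\leq0$. If $\Si\subset M$ is a closed, two-sided, area-minimising hypersurface satisfying \eqref{sharp}, then its induced metric $g^\Si$ is Einstein, and a neighbourhood of $\Si$ is isometric to $\big(\Si\times(-\delta,\delta),\,g^\Si+dt^2\big)$ for some $\delta>0$.
\end{thm}
\noindent
The case $n\geq4$, $S_0<0$ is the main theorem of Moraru \cite[Theorem 3]{Mor}. The remaining cases, which our proof also covers, are due to Nunes \cite{Nun} for $S_0<0$, and to Cai and Galloway \cite{CG1} and Cai \cite{Cai} for $S_0=0$. Following Micallef and Moraru \cite{MM}, we deduce the splitting from a comparison of areas.

\begin{thm}[Area Comparison]\label{comp}
  Let $M$ be as in Theorem \ref{split}, and let $\Si\subset M$ be a closed, two-sided, minimal hypersurface satisfying \eqref{sharp}. Suppose that a neighbourhood of $\Si=\Si_0$ is smoothly foliated by constant mean curvature hypersurfaces $\Si_t\cong\Si$, $|t|<\ep$. Then, for some $\delta\in(0,\ep)$,
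  \[
    A(\Si_t)\leq A(\Si)\qquad\text{whenever }|t|\leq\delta.
  \]
\end{thm}
\noindent
This contains \cite[Theorem 4]{Mor}. There one assumes that $\Si$ is totally geodesic, that $\Ric^M(\nu,\nu)=0$ and $S^M=S_0$ along $\Si$, where $\nu$ is the unit normal, and that $g^\Si$ attains $\sigma(\Si)$. By the Gauss equation, the first three conditions give $g^\Si$ constant scalar curvature $S_0\leq 0$. By H\"older's inequality its Yamabe constant is then $S_0A(\Si)^{2/(n-1)}$, so the fourth condition is \eqref{sharp}.
\medskip\\
The proof in \cite{Mor} begins with an infinitesimal splitting, obtained by inserting a Yamabe minimiser into the stability inequality. It then solves the Yamabe problem on every leaf $\Si_t$ and uses the solutions as weights in a second integral estimate. To control these weights it needs their uniqueness and their continuity in $t$. The outcome is an integro-differential inequality for the mean curvature, which is analysed by contradiction. The theorem has since been extended to free boundary hypersurfaces by Barros and Cruz \cite{BC}, and to initial data sets by Mendes \cite{Men} and by de Almeida and Mendes \cite{AM}. Chen and Jin \cite{CJ} give a recent application. For $S_0=0$, where only the sign of an eigenvalue matters, Galloway \cite{Gal} found a short proof. For $S_0<0$ and $n\geq4$ we know of no earlier proof that avoids the Yamabe problem.
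\medskip\\
We keep the constant mean curvature foliation used in \cite{Cai,BBN,Nun,Mor}, and replace the analysis on its leaves by two observations.
\begin{enumerate}
  \item[(a)] The lowest eigenvalue $\kappa$ of the Jacobi operator of \emph{any} closed, two-sided hypersurface with $\sigma\leq0$, minimal or not, is bounded above in terms of its area, and equality is rigid (Proposition \ref{key}).
  \item[(b)] If the leaves are parametrised by enclosed volume, then the second derivative of their area equals $\kappa$ times a weighted average of the lapse function.
\end{enumerate}
An average is bounded whatever the weight may be. We therefore need neither estimates on the eigenfunctions of the leaves nor any information on how they vary with $t$. Together, (a) and (b) reduce Theorem \ref{comp} to Taylor's formula, and the equality case of (a) gives Theorem \ref{split}. The only nonlinear existence result used is the inverse function theorem.
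\medskip\\
Several ingredients are borrowed. The proof of (a) uses the Schoen--Yau form of the Gauss equation; for related bounds on $\kappa$, see \cite{BCM}. It also uses an inequality of Akutagawa, Ishida and LeBrun \cite{AIL} for Perelman's eigenvalue \cite{Per}, which we reprove without their appeal to a Yamabe minimiser. The Einstein condition comes from deforming the metric along its trace-free Ricci tensor, an idea going back to Bourguignon and to Schoen \cite{Sch}. The volume parameter is familiar from the study of isoperimetric profiles \cite{BP}.

\section{The Proofs}
\noindent
Put $m:=n-1$. Given a metric $g$ on a closed $m$-manifold $\Si$, we write $S$ for its scalar curvature and $A$ for its total volume. Integrals are taken with respect to the Riemannian measure.

\begin{defn}[\cite{Kob,Sch}]\label{sigma}
  For $m\geq3$ let $a:=\frac{4(m-1)}{m-2}$ and $p:=\frac{2m}{m-2}$. The Yamabe constant of $g$ and the $\sigma$-constant of $\Si$ are
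  \[
    Q_g:=\inf_{f>0,\ \|f\|_{L^p}=1}\int_\Si\big(a|\nabla f|^2+Sf^2\big),
    \qquad \sigma(\Si):=\sup_g Q_g .
  \]
  For $m=2$ both are equal to $\int_\Si S=4\pi\chi(\Si)$.
\end{defn}
\noindent
Recall that the lowest eigenvalue of a Schr\"odinger operator on $\Si$ is the minimum of its Rayleigh quotient, and that the minimisers are exactly the non-zero multiples of a smooth, positive eigenfunction. Let $\lambda(g)$ be the lowest eigenvalue of $-4\Delta+S$. The following lemma is known; we prove it to keep the argument self-contained.

\begin{lem}\label{intrinsic}
  If $\sigma(\Si)\leq0$, then $\lambda(g)\leq\sigma(\Si)A^{-2/m}$ for every metric $g$. If equality holds and $S$ is constant, then $g$ is Einstein.
\end{lem}
\begin{proof}
  For $m=2$, use a constant test function. For $m\geq3$ we have $a>4$, and
  \[
    \int_\Si\big(a|\nabla f|^2+Sf^2\big)\geq(a-4)\int_\Si|\nabla f|^2+\lambda(g)\int_\Si f^2 .
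  \]
  If $\lambda(g)$ were positive, the Sobolev inequality would give $Q_g>0$. So $\lambda(g)\leq0$. Since $\int_\Si f^2\leq A^{2/m}$ when $\|f\|_{L^p}=1$, we obtain $\sigma(\Si)\geq Q_g\geq\lambda(g)A^{2/m}$.
  \medskip\\
  Now suppose that $S$ is constant and that equality holds, so that $S=\lambda(g)=\sigma(\Si)A^{-2/m}$. The trace-free Ricci tensor $E$ is divergence-free, by the Bianchi identity. The linearisation of the scalar curvature is $h\mapsto-\Delta\tr h+\dv\dv h-\langle\Ric,h\rangle$ \cite[Theorem 1.174]{Bes}. Hence $g_s:=g-sE$ has scalar curvature $S+s|E|^2+O(s^2)$ and volume $A+O(s^2)$. The first part gives $\lambda(g_s)\leq S+O(s^2)$. For the corresponding positive eigenfunction $u_s$ of unit $L^2$-norm, this says that
  \[
    \int_{(\Si,g_s)}\big(4|\nabla u_s|_{g_s}^2+s|E|^2u_s^2\big)\leq Cs^2 .
  \]
  Let $s\downarrow0$. The first term and the Poincar\'e inequality show that $u_s\to A^{-1/2}$ in $L^2$. The second term, divided by $s$, then shows that $E=0$.
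\end{proof}
\noindent
Let $\Si\subset M$ be a closed, two-sided hypersurface, with second fundamental form $B$ and mean curvature $H=\tr B=\dv_\Si\nu$. We denote by $\kappa$ the lowest eigenvalue of its Jacobi operator
\[
  L:=-\Delta-\Ric^M(\nu,\nu)-|B|^2 .
\]
The Gauss equation $2\Ric^M(\nu,\nu)=S^M-S+H^2-|B|^2$ is equivalent to the identity of operators
\begin{equation}\label{gauss}
  -4\Delta+S=2L-2\Delta+S^M+H^2+|B|^2 .
\end{equation}

\begin{prop}\label{key}
  If $S^M\geq S_0$ and $\sigma(\Si)\leq0$, then
  \begin{equation}\label{keyineq}
    2\kappa\leq\sigma(\Si)A(\Si)^{-2/m}-S_0 .
  \end{equation}
  In the case of equality, $\Si$ is totally geodesic and Einstein, and $L=-\Delta+\kappa$.
\end{prop}
\begin{proof}
  Let $u>0$ satisfy $-4\Delta u+Su=\lambda(g^\Si)u$ and $\int_\Si u^2=1$. By Lemma \ref{intrinsic} and \eqref{gauss},
  \begin{align*}
    \sigma(\Si)A(\Si)^{-2/m}\geq\lambda(g^\Si)
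    &=2\int_\Si uLu+\int_\Si\Big(2|\nabla u|^2+\big(S^M+H^2+|B|^2\big)u^2\Big)\\
    &\geq2\kappa+S_0 .
  \end{align*}
  If equality holds throughout, then $B=0$, $u$ is constant and $Lu=\kappa u$, whence $L=-\Delta+\kappa$. The equation for $u$ shows that $S$ is constant, so $g^\Si$ is Einstein by Lemma \ref{intrinsic}.
\end{proof}
\noindent
We can now compare areas.

\begin{proof}[Proof of Theorem \ref{comp}]
  Identify the leaves along their orthogonal trajectories. The metric of $M$ becomes $\rho^2dt^2+g_t$, with lapse function $\rho>0$. The statement is unaffected if we take as parameter $t$ the signed volume between $\Si$ and $\Si_t$, so we may assume that $\int_{\Si_t}\rho=1$. After decreasing $\ep$, we also have $\rho\leq R$ for some constant $R$.
  \medskip\\
  Write $A(t):=A(\Si_t)$. The standard variation formulae \cite[Theorem 3.2]{HP} are $\rd_tg_t=2\rho B_t$ and $\rd_tH=L_t\rho$. Since $H$ is constant on each leaf, they give
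  \begin{equation}\label{variation}
    A'(t)=\int_{\Si_t}H\rho=H(t),\qquad A''(t)=L_t\rho .
  \end{equation}
  Let $\varphi_t>0$ satisfy $L_t\varphi_t=\kappa_t\varphi_t$ and $\int_{\Si_t}\varphi_t=1$. Integrating the second equation against $\varphi_t$, and using that $L_t$ is self-adjoint, we find
  \begin{equation}\label{second}
    A''(t)=\kappa_t\int_{\Si_t}\rho\,\varphi_t,\qquad\text{where}\quad 0<\int_{\Si_t}\rho\,\varphi_t\leq R .
  \end{equation}
  All leaves have the same $\sigma$-constant, and $x\mapsto\sigma(\Si)x^{-2/m}$ is concave. So \eqref{keyineq} and \eqref{sharp} give
  \[
    \kappa_t\leq\frac{\sigma(\Si)}{2}\Big(A(t)^{-2/m}-A(0)^{-2/m}\Big)\leq K\big(A(t)-A(0)\big),
    \qquad K:=\frac{|S_0|}{mA(0)} .
  \]
  Choose $\delta\in(0,\ep)$ with $RK\delta^2\leq1$, and let $D:=\max_{|t|\leq\delta}\big(A(t)-A(0)\big)\geq0$. Then $A''\leq RKD$ on $[-\delta,\delta]$. Since $A'(0)=0$, Taylor's formula yields $D\leq\frac12RKD\delta^2\leq\frac12D$. Hence $D=0$.
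\end{proof}
\noindent
The splitting follows from the equality case of Proposition \ref{key}, applied first to $\Si$ and then to the leaves.

\begin{proof}[Proof of Theorem \ref{split}]
  Being area-minimising, $\Si$ is minimal and has $\kappa\geq0$. The right-hand side of \eqref{keyineq} vanishes by \eqref{sharp}. Thus $\kappa=0$ and equality holds, so $g^\Si$ is Einstein and $L=-\Delta$.
  \medskip\\
  Fix $\alpha\in(0,1)$. For small $w\in C^{2,\alpha}(\Si)$, let $H[w]$ be the mean curvature of the graph $x\mapsto\exp_x(w(x)\nu(x))$, and set
  \[
    \Phi(w):=H[w]+\int_\Si w\ \in C^{0,\alpha}(\Si).
  \]
  The map $\Phi$ is smooth, $\Phi(0)=0$, and its derivative at $0$ is the isomorphism $v\mapsto-\Delta v+\int_\Si v$. By the inverse function theorem, $w_s:=\Phi^{-1}(s)$ is defined for all small constants $s$, and its graph has constant mean curvature. By elliptic regularity $w_s(x)$ is smooth in $(x,s)$. Since $\rd_sw_s|_{s=0}=1/A(\Si)>0$, these graphs foliate a neighbourhood of $\Si$.
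  \medskip\\
  Write the metric as $\rho^2dt^2+g_t$, as in the previous proof. By Theorem \ref{comp} and the minimising property, $A(t)=A(\Si)$ for small $|t|$. Then $\kappa_t=0$ by \eqref{second}, so each of these leaves attains equality in \eqref{keyineq}. Therefore $B_t=0$ and $L_t=-\Delta_t$. The first equation gives $g_t=g^\Si$. The second, together with \eqref{variation}, shows that $\rho$ is harmonic on each leaf, and hence equal to its average $1/A(\Si)$. In the coordinate $\tau:=t/A(\Si)$ the metric is $g^\Si+d\tau^2$.
\end{proof}

\section{Minimal Hypersurfaces That Do Not Minimise Area}
\noindent
A standard family of warped products illustrates the assumptions of the two theorems. Let $(\Si,g)$ be a closed hyperbolic manifold of dimension $m=2$ or $3$, and let $S_0:=-m(m-1)$. Then \eqref{sharp} holds, by the Gauss--Bonnet theorem if $m=2$ and by \cite{And} if $m=3$. Equip $M:=\Si\times(-\ep,\ep)$ with the metric $f(t)^2g+dt^2$, where $f(t):=1-t^{2k}$ and $k\geq1$ is an integer. The slices have constant mean curvature, and the slice $t=0$ is totally geodesic. Moreover $\Ric^M(\rd_t,\rd_t)=-mf''/f$ and
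\[
  S^M=\frac{S_0}{f^2}-2m\frac{f''}{f}-m(m-1)\frac{(f')^2}{f^2}
     =S_0+4mk(2k-1)\,t^{2k-2}+O(t^{2k}).
\]
For small $\ep$ we thus have $S^M\geq S_0$, with strict inequality when $t\neq0$.
\medskip\\
If $k=1$, then $\Ric^M(\nu,\nu)>0$ and $S^M>S_0$ along $\Si$. Theorem \ref{comp} applies, although two of the assumptions of \cite[Theorem 4]{Mor} fail. If $k=2$, then $L=-\Delta$, so $\Si$ is stable. Yet $\Si$ has no product neighbourhood, since $S^M$ would equal $S_0$ there. Stability alone is therefore not enough in Theorem \ref{split}.

\end{document}
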